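\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\h}{\mathcal{H}(G,I)}
\newcommand{\s}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Not}[theorem]{Notation}
\newtheorem{defn}[theorem]{Definition}

\title{A short proof of the Iwahori--Matsumoto presentation for symmetric spaces}
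\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=H\backslash G$ be a symmetric space of a split reductive group over a local field of odd residue characteristic, and let $I\subset G$ be an Iwahori subgroup. We give a short proof of Shtotland's description of $S(X)^I$ as a module over the Iwahori Hecke algebra. Apart from the standard structure theory of $G$, the proof uses only square roots in pro-$p$ groups and the values of a binary quadratic form.
\end{abstract}

\section{Introduction}

Throughout, $F$ is a non-archimedean local field with ring of integers $\s$ and uniformizer $\pi$. Its residue field $k$ has $q$ elements and odd characteristic $p$. We fix a split connected reductive $F$-group $\mathbf G$ and an $F$-involution $\sigma$ of $\mathbf G$, and put $G=\mathbf G(F)$, $H=G^\sigma$ and $X=H\backslash G$.

Write $S(X)$ for the locally constant complex functions of compact support on $X$. For an Iwahori subgroup $I$, the space $S(X)^I$ is a right module over the Iwahori Hecke algebra $\h$. This module determines which irreducible representations with Iwahori fixed vectors are $H$-distinguished. It has a basis formed by the characteristic functions $1_x$ of the orbits $x\in X/I$.

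Shtotland \cite{Sht} parametrized this basis and computed how the generators of $\h$ act on it, extending the presentation of $\h$ due to Iwahori and Matsumoto \cite{IM}. We give a simpler proof of his results under the same hypotheses.

\subsection{Main results}

Fix a split maximal torus $T$ whose maximal compact subgroup $T^0$ lies in $I$, as in Section \ref{prelim}. Put $N=N_G(T)$ and $W_{aff}=N/T^0$. Let $A$ be a set of representatives for the $H$-conjugacy classes of $\sigma$-stable split maximal tori. For $T'\in A$ choose $g_{T'}\in G$ with $T'=g_{T'}Tg_{T'}^{-1}$, and let $W_{H,aff}(T')$ be the image of $N_H(T')$ in $W_{aff}(T')=N_G(T')/T'^0$.

\begin{theorem}\label{orbits}
Every $x\in X/I$ can be written as $HgI$ with $gTg^{-1}$ stable under $\sigma$. For such $g$, the rule $HgI\times w=HgwI$ defines a right action of $W_{aff}$ on $X/I$ with finitely many orbits. The maps $w\mapsto Hwg_{T'}I$ give a bijection
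$$\bigsqcup_{T'\in A}W_{H,aff}(T')\backslash W_{aff}(T')\longrightarrow X/I.$$
\end{theorem}

Let $\tD\subset W_{aff}$ be the simple reflections and $\Omega\subset W_{aff}$ the elements of length zero. The functions $T_w=1_{IwI}$ with $w\in\tD\cup\Omega$ generate $\h$. Let $\Ch$ be the chamber of the building of $G$ that corresponds to $I$, and let $d$ be the gallery distance. The length of an orbit is
$$l_\sigma(HgI)=d(g\Ch,\sigma(g\Ch)).$$

\begin{theorem}\label{IMformula}
Let $x\in X/I$, $o\in\Omega$ and $s\in\tD$. Then $1_xT_o=1_{x\times o}$, and
$$1_xT_s=\begin{cases}1_{x\times s}&\text{if } l_\sigma(x\times s)>l_\sigma(x),\\ (q-1)1_x+q1_{x\times s}&\text{if } l_\sigma(x\times s)<l_\sigma(x).\end{cases}$$
\end{theorem}

The case of equal lengths needs some notation.

\begin{Not}
Let $Z(x,s)\subset X/I$ be the support of $1_x(T_s+1)$. Let $n_{max}$ be the number of points of $Z(x,s)$ at which $l_\sigma|_{Z(x,s)}$ is largest. Put $\delta_{x,max}=1$ if $x$ is one of these points and $\delta_{x,max}=0$ if not. Define $n_{min}$ and $\delta_{x,min}$ in the same way from the smallest value.
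\end{Not}

\begin{theorem}\label{constants}
The function $1_x(T_s+1)$ takes a single value $\gamma_{x,s}$ on $Z(x,s)$, and $n_{max},n_{min}\in\{1,2\}$. When $l_\sigma(x\times s)=l_\sigma(x)$,
$$\gamma_{x,s}=\frac{q-1}{n_{max}}\,\delta_{x,max}+\frac{2}{n_{min}}\,\delta_{x,min}.$$
\end{theorem}

These statements comprise the four theorems of \cite[\S1.1]{Sht}. We also prove the two further results announced there: $S(X)^I$ is finitely generated (Corollary \ref{fg}), and it is a specialization of a module over the generic Hecke algebra (Theorem \ref{generic}).

\subsection{Methods of proof}

We regard $X$ as the $G$-conjugacy class of $\sigma$ in $G\rtimes\langle\sigma\rangle$, and we use the Bruhat decomposition for the pro-$p$ radical $I^1$ of $I$. The advantage of $I^1$ is that \emph{each of its double cosets meets $X$ in at most one $I^1$-orbit}. This follows by taking a square root (Lemma \ref{root}).

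The Bruhat decomposition therefore classifies the orbits, which gives Theorem \ref{orbits}. The rule for multiplying double cosets when lengths add gives Theorem \ref{IMformula}. In the case of equal lengths, a point of $x$ acts on the $SL_2$ attached to $s$ as conjugation by a matrix $m$. Theorem \ref{constants} then follows by counting the lines in $k^2$ on which $\det(v,mv)$ is zero, a nonzero square, or a non-square.

For comparison, the proof in \cite{Sht} rests on the existence of $\sigma$-stable apartments \cite{DS}, their uniqueness up to $H$, convexity in the building, and a finiteness theorem of \cite{HW}. For equal lengths it also uses parahoric group schemes, Levi factors of their special fibers, smoothness of fixed point schemes, and a list of twelve subgroups of $PGL_2(k)$. None of these is needed here. The facts we quote are standard ones about split groups and do not concern symmetric spaces.

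\subsection{Structure of the paper}

Section 2 lists the standard facts. Theorem \ref{orbits} is proved in Section 3. Section 4 expresses the Hecke action through the fibers of a map $\p^1(k)\to X/I$. These fibers are found in Sections 5 and 6, which prove Theorems \ref{IMformula} and \ref{constants}. Section 7 treats the generic module, and Section 8 gives an example.

\subsection{Related works}

The theorems are Shtotland's. Three ideas used below are also his: working with $T_s+1$, the midpoint argument for finite generation, and interpolation over unramified extensions of odd degree \cite[\S\S4, 5, 8]{Sht}.

Broussous \cite{Bro} classified the $H$-orbits of chambers independently, starting from \cite{DS} and adapting an argument of Court\`es. Wang and Zou \cite{WZ} studied the orbits of the chambers around a panel, using integral models and a classification of involutions of rank one groups over $k$. Both papers allow non-split groups, which we do not consider.

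The method of embedding a symmetric space in the group and intersecting it with Bruhat cells is due to Springer \cite{Spr}; see also \cite{RS,HW} and, for twin buildings, \cite{GHM}. Proposition \ref{param} is the Iwahori analogue of his parametrization of Borel orbits. Chen and Yi \cite[\S4]{CY} obtain such a parametrization for complex loop groups by successive approximation. The rank one formulas are modelled on those of Lusztig and Vogan \cite{LV}.

The use of square roots is also classical. For finite groups, Lemma \ref{root} is a special case of Glauberman's lemma on coprime actions \cite{Gla}. Its uniqueness part amounts to the vanishing of $H^1(\Z/2\Z,\cdot)$ on pro-$p$ groups, as in \cite[Proposition 2.12]{HM}. In \cite{Bro,Sht} this vanishing is applied to the stabilizer of an apartment. Our simplification consists in applying it directly to the double cosets of $I^1$, and in carrying out the rank one computation inside $SL_2(\s)$, so that no involution of a reductive quotient has to be studied.

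\section{Notations and Preliminaries}\label{prelim}

For the facts stated without proof in this section see \cite{IM}, \cite[\S\S1--3]{Tits} and \cite[\S3]{Vig}. For the action of automorphisms on the building see \cite[4.2.12]{BT}.

\subsection{The extended affine Weyl group of $G$}

Put $\tG=G\rtimes\Z/2\Z=G\sqcup G\sigma$, and let $\tN$ be the normalizer of $T$ in $\tG$. The group $\tG$ acts on the reduced building of $G$, and $\tN$ acts by affine maps on the apartment $\A$ of $T$. The subgroup $T$ has finite index in $\tN$ and acts through a lattice of translations. We choose $T$ so that $\A$ contains the open chamber $\Ch$.

Fix a Chevalley system $(u_\alpha)$. To an affine root $a=\alpha+j$, with $j\in\Z$, is attached the group $U_a=u_\alpha(\pi^j\s)$. The group $\tN$ permutes the affine roots by $na=a\circ n^{-1}$, and $nU_an^{-1}=U_{na}$.

Let $\sgn(a)=\pm1$ be the sign of $a$ on $\Ch$. Each $s\in\tD$ is the reflection in a simple affine root $a>0$, and $\pm a$ are the only affine roots whose sign is changed by $s$. For $g\in\tG$ put $l(g)=d(\Ch,g\Ch)$. This function is $I$-bi-invariant and $l(g^{-1})=l(g)$. For $n\in\tN$, the number $l(n)$ counts the walls between $\Ch$ and $n\Ch$, so
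\begin{equation}\label{length}
l(ns)=l(n)+\sgn(na).
\end{equation}

\subsection{The Iwahori subgroup of $G$}

Let $T^1$ be the maximal pro-$p$ subgroup of $T^0$. We use three facts.

\begin{enumerate}
\item[(I1)] The group $I^1=\langle T^1,\,U_a: a>0\rangle$ is an open normal pro-$p$ subgroup of $I=T^0I^1$, and $T^0\cap I^1=T^1$.
\item[(I2)] $G=\bigsqcup_{w\in W_{aff}}IwI$.
\item[(I3)] Let $s\in\tD$ have simple affine root $a=\alpha+j$. There is a central $F$-isogeny $\varphi$ from $SL_2$ onto the subgroup generated by the root groups of $\pm\alpha$, which maps $\mat1{\s}01$ onto $U_a$ and $\mat10{\s}1$ onto $U_{-a}$. The element $n_s=\varphi\mat01{-1}0\in N$ represents $s$, and $IsI=U_an_sI$. The set $P_s=I\sqcup IsI$ is a compact group. There is a bijection $\p^1(k)\to P_s/I$ which, for each $g\in SL_2(\s)$, sends the line spanned by the first column of $g$ modulo $\pi$ to $\varphi(g)I$.
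\end{enumerate}

The Bruhat decomposition for $I^1$ is well known \cite{Vig}. We derive the version for $\tG$.

\begin{lemma}\label{bruhat}
\begin{enumerate}
\item $\tG=\bigsqcup_{n\in\tN/T^1}I^1nI^1$.
\item Let $n\in\tN$ and $s\in\tD$. If $l(ns)>l(n)$, then $nI^1n_s\subset I^1nn_sI^1$. If $l(sn)>l(n)$, then $n_s^{-1}I^1n\subset I^1n_s^{-1}nI^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The order of $I/I^1$ is prime to $p$, so $I\cap nI^1n^{-1}\subset I^1$ for all $n\in\tN$.

(1) Split maximal tori are conjugate and $N$ is transitive on the chambers of $\A$. Hence some element of $\tN\cap G\sigma$ stabilizes $\Ch$, and so normalizes $I$. Thus (I2) gives $\tG=\bigsqcup_{n\in\tN/T^0}InI$. Each $InI$ is the union of the sets $I^1\tau nI^1$ with $\tau\in T^0$. If $\tau n=unu'$ with $u,u'\in I^1$, then $u^{-1}\tau=nu'n^{-1}\in I^1$, and so $\tau\in T^1$.

(2) For $u\in I^1$ write $un_s=u'n_si$ with $u'\in U_a$ and $i\in I$. Then $i\in I\cap n_s^{-1}I^1n_s\subset I^1$. Therefore $nun_s\in U_{na}nn_sI^1$, and $na>0$ by \eqref{length}. The second assertion follows by taking inverses.
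\end{proof}

\subsection{Involutions and symmetric subgroups}

The centralizer of $\sigma\in\tG$ in $G$ is $H$. We use $Hg\mapsto g^{-1}\sigma g$ to identify $X$ with a conjugacy class of involutions in $G\sigma$. The action of $G$ becomes $y\cdot g=g^{-1}yg$. Since $d(g\Ch,\sigma g\Ch)=d(\Ch,g^{-1}\sigma g\Ch)$, we have
$$l_\sigma(x)=l(y)\qquad\text{for all }y\in x.$$
Put $Y=X\cap\tN$. Thus $Hg\in Y$ exactly when $gTg^{-1}$ is $\sigma$-stable.

\section{Iwahori orbits on symmetric spaces}

Let $K\subset G$ be a pro-$p$ subgroup. As $p$ is odd, each $u\in K$ has the square root $\sqrt u=\lim_j u^{(p^j+1)/2}\in K$. This is a limit of powers of $u$. Hence an element of $\tG$ that centralizes or inverts $u$ does the same to $\sqrt u$.

\begin{lemma}\label{root}
Let $D\subset G\sigma$ be a double coset of $K$ with $D^{-1}=D$. Then $D$ contains an involution, and any two involutions in $D$ are $K$-conjugate.
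\end{lemma}

\begin{proof}
Take $g\in D$ and write $g^{-1}=u_1gu_2$ with $u_1,u_2\in K$. Then $z=gu_1$ has $z^2=u_2^{-1}u_1\in K$. Since $z$ commutes with $\rho=\sqrt{z^2}\in K$, the element $z\rho^{-1}\in D$ is an involution.

Let $y,y'\in D$ be involutions. After conjugating $y'$ by $K$ we have $y'=yu$ with $u\in K$. The equation $(yu)^2=1$ says that $y$ inverts $u$. So $y$ inverts $\sqrt u$, and $(\sqrt u)^{-1}y\sqrt u=yu=y'$.
\end{proof}

Note that the hypothesis $D^{-1}=D$ holds whenever $D$ contains an involution.

\subsection{$I$ orbits on $X$}

\begin{prop}\label{param}
The inclusion $Y\subset X$ induces a bijection $Y/T^0\to X/I$.
\end{prop}

\begin{proof}
Let $y\in X$, say $y\in I^1nI^1$ with $n\in\tN$. This double coset is stable under inversion. By Lemma \ref{bruhat}(1), so is $nT^1=T^1nT^1$. Lemma \ref{root} for $T^1$ gives an involution $y'\in nT^1$, and Lemma \ref{root} for $I^1$ shows that $y'\in y\cdot I^1$. Hence every $I$-orbit meets $Y$.

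Suppose that $y_1,y_2\in Y$ and $y_2=y_1\cdot(\tau u)$ with $\tau\in T^0$, $u\in I^1$. Then $y_2$ and $y_1\cdot\tau$ are elements of $\tN$ in one double coset of $I^1$, so they lie in one coset of $T^1$. By Lemma \ref{root} they are $T^1$-conjugate.
\end{proof}

\subsection{Action of $W_{aff}$ on $X/I$}

\begin{lemma}\label{finite}
Let $B\subset T$ be a closed subgroup that is normal in $\tN$. The involutions in any one coset of $B$ in $\tN\cap G\sigma$ form finitely many $B$-conjugacy classes.
\end{lemma}

\begin{proof}
If $y$ is one of them, the others are the $\tau y$ with $\tau\in B^-=\{\tau\in B:y\tau y=\tau^{-1}\}$. For $\rho\in B^-$ we have $\rho(\tau y)\rho^{-1}=\rho^2\tau y$. Finally $B^-/(B^-)^2$ is finite, because $B^-\cap T^1$ is pro-$p$ and $T/T^1$ is a finitely generated abelian group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
The group $N$ acts on $Y$ by conjugation, so $W_{aff}$ acts on $Y/T^0=X/I$. This is the stated rule. There are finitely many orbits by Lemma \ref{finite} with $B=T$.

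The map $Hg\mapsto gTg^{-1}$ identifies $Y/N$ with the set of $H$-classes of $\sigma$-stable split maximal tori. So the points $Hg_{T'}T^0$, for $T'\in A$, represent the $W_{aff}$-orbits. The stabilizer of $Hg_{T'}T^0$ is the image of $N\cap g_{T'}^{-1}Hg_{T'}$ in $W_{aff}$, and conjugation by $g_{T'}$ carries it to $W_{H,aff}(T')$. This gives the bijection.
\end{proof}

\section{The Key Computation}

The Hecke algebra acts by $(fT_w)(y)=\int_{IwI}f(y\cdot g^{-1})\,d\mu(g)$, where $\mu$ is the Haar measure with $\mu(I)=1$. An element $o\in\Omega$ normalizes $I$, so $1_xT_o=1_{x\times o}$.

From here to the end of Section \ref{equal}, fix $x\in X/I$, a point $y\in x\cap Y$, and $s\in\tD$ with $a,\varphi,n_s$ as in (I3). Define
$$\Psi:\p^1(k)=P_s/I\longrightarrow X/I,\qquad \Psi(gI)=(y\cdot g)\cdot I.$$

\begin{prop}\label{key}
Let $Z$ be the image of $\Psi$. For every $z\in Z$,
$$1_z(T_s+1)=\#\Psi^{-1}(z)\sum_{z'\in Z}1_{z'}.$$
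In particular $Z(x,s)=Z$ and $\gamma_{x,s}=\#\Psi^{-1}(x)$.
\end{prop}

\begin{proof}
Since $T_s+1=1_{P_s}$, the left side sends $y'\in X$ to $\mu\{g\in P_s:y'\cdot g\in z\}$. This function is $P_s$-invariant, vanishes outside $y\cdot P_s$, and equals $\#\Psi^{-1}(z)$ at $y$.
\end{proof}

\section{Iwahori--Matsumoto type formulas}

We have $l(sy)=l(ys)$ because $y=y^{-1}$. Applying \eqref{length} twice gives
$$l_\sigma(x\times s)=l(sys)=l(y)+\sgn(ya)+\sgn(sya).$$
As $s$ changes the signs of $\pm a$ only, it follows that
\begin{equation}\label{cases}
l_\sigma(x\times s)-l_\sigma(x)=\begin{cases}0&\text{if }ya=\pm a,\\ 2\sgn(ya)&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{IMformula}]
Suppose $l_\sigma(x\times s)>l_\sigma(x)$, so that $l(y)<l(ys)<l(sys)$. For $u\in U_a$, Lemma \ref{bruhat}(2) gives
$$y\cdot(un_s)\in n_s^{-1}I^1yI^1n_s\subset n_s^{-1}I^1yn_sI^1\subset I^1(y\cdot n_s)I^1.$$
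By Lemma \ref{root}, $y\cdot(un_s)$ lies in $x\times s$. So $\Psi$ sends the coset $I$ to $x$ and the other $q$ cosets to $x\times s$. Proposition \ref{key} yields
$$1_x(T_s+1)=1_x+1_{x\times s},\qquad 1_{x\times s}(T_s+1)=q(1_x+1_{x\times s}).$$
The first identity is the first case of the theorem. The second is the other case, with the roles of $x$ and $x\times s$ exchanged.
\end{proof}

\begin{cor}\label{fg}
The $\h$-module $S(X)^I$ is finitely generated.
\end{cor}

\begin{proof}
By Theorem \ref{IMformula} and induction on length, the module is generated by those $1_x$ for which no simple reflection shortens $x$. It suffices to show that these $x$ lie in finitely many $\Omega$-orbits.

For such an $x$ and $y\in x\cap Y$, formula \eqref{cases} shows that each simple affine root $a$ has $ya>0$ or $ya=-a$. Thus $a(v)+a(yv)\geq0$ for $v\in\Ch$. So the midpoint of $v$ and $yv$, which is fixed by $y$, lies in $\overline{\Ch}$. Hence $y\overline{\Ch}$ meets $\overline{\Ch}$. Since $\Ch$ is bounded, this confines $y$ to finitely many cosets of the kernel $B$ of the action of $T$ on $\A$. Now apply Lemma \ref{finite} and note that $B/T^0\subset\Omega$.
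\end{proof}

\section{Determining the structure constants}\label{equal}

Assume that $l_\sigma(x\times s)=l_\sigma(x)$. By \eqref{cases}, $ya=\pm a$. Conjugation by $y$ then preserves the algebraic group $\varphi(SL_2)$, and it lifts uniquely to the simply connected cover $SL_2$. Every $F$-automorphism of $SL_2$ is conjugation by a matrix, so there is $m\in GL_2(F)$ with $y\varphi(g)y^{-1}=\varphi(mgm^{-1})$. Hence
\begin{equation}\label{conj}
y\cdot\varphi(g)=\varphi(g^{-1}mg\,m^{-1})\,y\qquad(g\in SL_2(\s)).
\end{equation}

Conjugation by $m$ preserves $\mat1{\s}01$ and $\mat10{\s}1$ if $ya=a$, and exchanges them if $ya=-a$. So $m$ is a scalar multiple of a monomial matrix in $GL_2(\s)$. Also $m^2$ is scalar, since $y^2=1$. After scaling,
$$m=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\text{or}\qquad\begin{pmatrix}0&b\\1&0\end{pmatrix}\text{ with }b\in\s^\times.$$
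Put $b=1$ in the first two cases, so that always $m^2=b$. The quadratic form
$$Q(v)=\det(v,mv)$$
is respectively $0$, $-2v_1v_2$, or $v_1^2-bv_2^2$. For $v\in\s^2\setminus\pi\s^2$, write $[v]$ for its class in $\p^1(k)$.

\begin{lemma}\label{form}
There is an integer $l_0$ with the following properties.
\begin{enumerate}
\item If $Q(v)\in\pi\s$, then $\Psi([v])$ has length $l_0$.
\item If $Q(v)\in\s^\times$, then $\Psi([v])$ has length $l_0+1$, and it depends only on the class of $Q(v)$ in $\s^\times/(\s^\times)^2=k^\times/(k^\times)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=em_0$ with $m_0$ diagonal and $e$ equal to $1$ or $\mat01{-1}0$. Put $y_0=\varphi(e)^{-1}y\in\tN$ and $l_0=l(y_0)$. Then $y_0a=a$, so $l(sy_0)=l(y_0^{-1}s)=l_0+1$.

Let $g\in SL_2(\s)$ have first column $v$. By \eqref{conj}, $y\cdot\varphi(g)=\varphi(h)y_0$ with $h=g^{-1}mg\,m_0^{-1}\in SL_2(\s)$. The lower left entry of $g^{-1}mg$ is $Q(v)$, so that of $h$ is a unit times $Q(v)$. If $Q(v)\in\pi\s$, then $\varphi(h)\in I$ and the length is $l_0$. Otherwise $\varphi(h)\in IsI=In_s^{-1}I^1$, and the length is $l_0+1$ by Lemma \ref{bruhat}(2).

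When $c=Q(v)$ is a unit, we may choose the matrix $g$ with columns $v$ and $c^{-1}mv$. Then
$$g^{-1}mg=\begin{pmatrix}0&b/c\\c&0\end{pmatrix}.$$
By \eqref{conj}, $\Psi([v])$ depends only on $c$. Multiplying $v$ by a unit does not change $[v]$, and it multiplies $c$ by the square of that unit.
\end{proof}

We now divide $\p^1(k)$ into \emph{blocks} on which $\Psi$ is constant. If $m=1$, then $\Psi$ is constant by \eqref{conj}, and we take a single block.

Otherwise, $Q$ modulo $\pi$ is a nonzero multiple of the norm form of a quadratic \'etale $k$-algebra $E$. It has no isotropic lines if $E$ is a field, and two if $E\cong k\times k$. Each isotropic line is a block by itself. The remaining lines form the group $E^\times/k^\times$, and the norm induces a surjective homomorphism from this group to $k^\times/(k^\times)^2$. Its two fibers have equal size, and we take them as blocks. By Lemma \ref{form}, $\Psi$ is constant on every block, and the sizes of the blocks are as follows.

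\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
 & image of length $l_0$ & image of length $l_0+1$\\
\hline
$m=1$ & $q+1$ & none\\
\hline
$E$ a field & none & $\frac{q+1}2,\ \frac{q+1}2$\\
\hline
$E\cong k\times k$ & $1,\ 1$ & $\frac{q-1}2,\ \frac{q-1}2$\\
\hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{constants}]
Constancy on the support is part of Proposition \ref{key}. If $l_\sigma(x\times s)\neq l_\sigma(x)$, then $Z(x,s)=\{x,x\times s\}$ by Theorem \ref{IMformula}, so $n_{max}=n_{min}=1$.

Suppose the lengths are equal. Each entry of the table consists of one block or of two blocks of the same size. Hence the points of $\p^1(k)$ whose image has a given length are shared equally among one or two fibers of $\Psi$. This proves $n_{max},n_{min}\in\{1,2\}$. Recall that $\gamma_{x,s}=\#\Psi^{-1}(x)$.

In the first two rows only one length occurs. Then $\delta_{x,max}=\delta_{x,min}=1$, $n_{max}=n_{min}$, and $\gamma_{x,s}=(q+1)/n_{max}$. In the last row, $\gamma_{x,s}=2/n_{min}$ if $x$ has the smaller length, and $\gamma_{x,s}=(q-1)/n_{max}$ if it has the larger one. In each case this is the asserted value.
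\end{proof}

\section{A Module over the generic Hecke algebra}

Let $\mathcal H_t$ be the $\mathbb C[t]$-algebra with generators $T_s$ for $s\in\tD$ and $T_o$ for $o\in\Omega$, subject to the braid relations and
$$(T_s+1)(T_s-t)=0,\qquad T_1=1,\qquad T_oT_{o'}=T_{oo'},\qquad T_oT_s=T_{oso^{-1}}T_o.$$
The Iwahori--Matsumoto presentation states that $\mathcal H_t/(t-q)=\h$. One may invert $t$ in all that follows.

\begin{defn}
By Theorems \ref{IMformula} and \ref{constants}, $\gamma_{x,s}$ is $1$, $q$, or the expression in Theorem \ref{constants}, according as $l_\sigma(x\times s)-l_\sigma(x)$ is positive, negative, or zero. Let $\gamma_{x,s}(t)$ be the polynomial obtained on replacing $q$ by $t$. On the free $\mathbb C[t]$-module $M_t$ with basis $(v_x)_{x\in X/I}$ put
$$v_xT_o=v_{x\times o},\qquad v_xT_s=-v_x+\gamma_{x,s}(t)\sum_{z\in Z(x,s)}v_z.$$
\end{defn}

The sets $Z(x,s)$ are the hyper-edges of \cite[\S8]{Sht}.

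\begin{theorem}\label{generic}
These operators make $M_t$ a right $\mathcal H_t$-module, and $v_x\mapsto1_x$ is an isomorphism $M_t/(t-q)\to S(X)^I$ of $\h$-modules.
\end{theorem}

\begin{proof}
Only the relations of $\mathcal H_t$ need proof. Let $F_r/F$ be unramified of odd degree $r$, and mark objects over $F_r$ with a subscript $r$. The affine roots and $W_{aff}$ do not change. The inclusion $Y\subset Y_r$ induces a map $\iota:X/I\to X_r/I_r$ that is $W_{aff}$-equivariant and preserves $l_\sigma$.

\emph{Step 1: $\iota$ is injective.} We use Proposition \ref{param} over both fields. Let $y_1,y_2\in Y$ satisfy $y_2=y_1\cdot\tau$ with $\tau\in T_r^0$. The element $c=y_2y_1=\tau^{-1}(y_1\tau y_1)$ lies in $T^0_r\cap G=T^0$, and $y_2$ inverts it. Conjugation by $y_1$ is defined over $F$, so it commutes with the norm $T^0_r\to T^0$. If $\tau_0$ is the norm of $\tau$, we get $c^r=\tau_0^{-1}(y_1\tau_0y_1)$. Thus
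$$y_1\cdot\tau_0=c^ry_1=c^{r-1}y_2=y_2\cdot c^{(1-r)/2},$$
so $y_1$ and $y_2$ are $T^0$-conjugate.

\emph{Step 2: $\iota(Z(x,s))=Z(\iota x,s)$.} If the lengths of $x$ and $x\times s$ differ, both sides are $\{\iota x,\iota x\times s\}$. If they agree, use the same $y$ and $m$ over both fields, so that $\Psi_r=\iota\circ\Psi$ on $\p^1(k)$. As $r$ is odd, non-squares of $k$ remain non-squares in $k_r$. Hence every block of $\p^1(k_r)$ meets $\p^1(k)$, which proves the claim.

It follows that $\gamma_{\iota x,s}(t)=\gamma_{x,s}(t)$. Therefore $v_x\mapsto1_{\iota x}$ embeds $M_t/(t-q^r)$ in $S(X_r)^{I_r}$, compatibly with all $T_s$ and $T_o$. So each relation, applied to a basis vector, holds at $t=q^r$ for all odd $r$. Its coefficients are polynomials in $t$, and hence it holds identically.
\end{proof}

\section{Example}

Let $G=SL_2(F)$, let $I$ consist of the integral matrices that are upper triangular modulo $\pi$, and let $\sigma$ be conjugation by $\epsilon=\mat100{-1}$. Then $\tG$ is the group of matrices of determinant $\pm1$, and $X$ consists of those with trace $0$ and determinant $-1$. Thus
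$$Y=\{\epsilon,-\epsilon\}\cup\left\{\mat0c{c^{-1}}0:c\in F^\times\right\}.$$
By Proposition \ref{param}, the $I$-orbits are the orbits $z_\pm$ of $\pm\epsilon$, and one orbit $x_c$ for each $c\in F^\times/(\s^\times)^2$. Their lengths are $0$ and $|2\nu(c)+1|$, where $\nu$ is the valuation. Both simple reflections exchange $z_+$ and $z_-$, and
$$x_c\times s_1=x_{-1/c},\qquad x_c\times s_0=x_{-1/(\pi^2c)}.$$
So $W_{aff}$ has $1+\#\bigl(F^\times/\pm(F^\times)^2\bigr)$ orbits. This number is $3$ if $q\equiv3$ and $5$ if $q\equiv1\pmod4$, in agreement with \cite[\S9.1]{Sht}.

For $y=\epsilon$ and $s=s_i$ we have $m=\epsilon$, so the last row of the table applies. Let $c,c'$ be the two classes of valuation $i-1$, and put $D=1_{z_+}+1_{z_-}+1_{x_c}+1_{x_{c'}}$. Then
$$1_{z_\pm}(T_{s_i}+1)=D,\qquad 1_{x_c}(T_{s_i}+1)=1_{x_{c'}}(T_{s_i}+1)=\tfrac{q-1}2D.$$
The reflection $s_i$ changes the length of every other orbit, so Theorem \ref{IMformula} gives the rest of the action.

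\begin{thebibliography}{GHM11}

\bibitem[Bro24]{Bro} P. Broussous, \emph{Orbits of a symmetric subgroup in the Bruhat-Tits building}, arXiv:2406.17459.

\bibitem[BT84]{BT} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem[CY26]{CY} T.-H. Chen and L. Yi, \emph{Matsuki duality for loop groups}, arXiv:2604.15712.

\bibitem[DS11]{DS} P. Delorme and V. S\'echerre, \emph{An analogue of the Cartan decomposition for $p$-adic symmetric spaces of split $p$-adic reductive groups}, Pacific J. Math. 251 (2011).

\bibitem[Gla64]{Gla} G. Glauberman, \emph{Fixed points in groups with operator groups}, Math. Z. 84 (1964).

\bibitem[GHM11]{GHM} R. Gramlich (K\"ohl), M. Horn and B. M\"uhlherr, \emph{Abstract involutions of algebraic groups and of Kac--Moody groups}, J. Group Theory 14 (2011), arXiv:0905.1280.

\bibitem[HM08]{HM} J. Hakim and F. Murnaghan, \emph{Distinguished tame supercuspidal representations}, Int. Math. Res. Pap. (2008).

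\bibitem[HW93]{HW} A. G. Helminck and S. P. Wang, \emph{On rationality properties of involutions of reductive groups}, Adv. Math. 99 (1993).

\bibitem[IM65]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem[LV83]{LV} G. Lusztig and D. A. Vogan, \emph{Singularities of closures of $K$-orbits on flag manifolds}, Invent. Math. 71 (1983).

\bibitem[RS90]{RS} R. W. Richardson and T. A. Springer, \emph{The Bruhat order on symmetric varieties}, Geom. Dedicata 35 (1990).

\bibitem[Sht24]{Sht} G. Shtotland, \emph{Iwahori Matsumoto presentation for modules of Iwahori fixed functions on symmetric spaces}, arXiv:2406.16070.

\bibitem[Spr85]{Spr} T. A. Springer, \emph{Some results on algebraic groups with involutions}, in: Algebraic groups and related topics, Adv. Stud. Pure Math. 6 (1985).

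\bibitem[Tit79]{Tits} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1 (1979).

\bibitem[Vig16]{Vig} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group I}, Compos. Math. 152 (2016).

\bibitem[WZ24]{WZ} C. Wang and J. Zou, \emph{Distinction of the Steinberg representation with respect to a symmetric pair}, arXiv:2410.03247.

\end{thebibliography}

\end{document}
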